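\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title[Products with $\R$: a short proof]{Products of open manifolds with $\R$: a short proof of Guilbault's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilbault proved that, for an open $n$-manifold $M$ with $n\geq5$, the product $M\times\R$ is the interior of a compact manifold exactly when $M$ has finite homotopy type. This note gives a short proof. The main step, stability of the fundamental group at infinity, is reduced to the fact that a proper map of odd degree is onto.
\end{abstract}
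\maketitle

\section{Introduction}

An open manifold which admits no boundary may admit one after it is multiplied by a line. Whitehead's contractible $3$-manifold \cite{Wh} is the classical example: it is the interior of no compact manifold, yet its product with $\R$ is $\R^4$ (see \cite{Gl}). Multiplying by $\R$ does not change homotopy type, so this can only happen to a manifold that is homotopy equivalent to a finite complex. Answering a question of Belegradek, Guilbault \cite{Gu1} showed that in high dimensions there is no other restriction.

\begin{theorem}[Guilbault]\label{main}
Let $M$ be an open $n$-manifold, $n\geq5$. Then $M\times\R$ is homeomorphic to the interior of a compact $(n+1)$-manifold with boundary if and only if $M$ is homotopy equivalent to a finite complex.
\end{theorem}

The proof in \cite{Gu1} verifies the hypotheses of Siebenmann's theorem \cite{Si}, and nearly all of the work goes into showing that $M\times\R$ has stable fundamental group at infinity. One first proves that $M$ has finitely many ends. At each end, a homotopy pulling $M$ into a compact set is rebuilt near a base ray, by a procedure of Guilbault and Tinsley \cite{GuTi}. General position then allows loops to be pushed toward that end. Finally, the ends are assembled by means of graphs of groups. The only other account we know of, the sketch in \cite[Th.~5.12]{Gu2}, also proceeds by pushing loops.

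We keep Guilbault's reduction to Siebenmann's theorem and replace the stability argument. In the universal cover of $M\times\R$, the preimage of a standard neighborhood of infinity is a union of two simply connected open sets. Its fundamental group is therefore determined by the set of components of their intersection, and we need only show that these components do not split as the neighborhood shrinks. That follows from one application of the mod $2$ degree (Lemma \ref{components}). The argument needs no base rays, general position or graphs of groups, and it never refers to the ends of $M$.

The following ideas are borrowed. The neighborhoods of infinity, their division into upper and lower halves, and the proof of Proposition \ref{finite} come from \cite{Gu1}. A degree one map, between circles, already appears in the loop-pushing argument. Lemma \ref{components} is modeled on the classical covering space proof that proper maps of degree one are surjective on $\pi_1$; see \cite{Ep}.

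\section{Definitions and Background}

Manifolds may be taken to be PL, as in \cite{Gu1}, or topological. The category enters only through three standard facts: compact manifolds have finite homotopy type; open manifolds of dimension at least $5$ are exhausted by compact codimension $0$ submanifolds with bicollared boundary; and Theorem \ref{sieb} below. In the topological category these rest on \cite[Essay III]{KS}, together with \cite{Qu} in dimension $5$.

\subsection{Neighborhoods of infinity and Siebenmann's theorem}

An \emph{open} manifold is a noncompact manifold without boundary. A subset is \emph{bounded} if its closure is compact. Call a compact subset $C$ of a connected open manifold $M$ \emph{clean} if it is a codimension $0$ submanifold with bicollared boundary, and \emph{full} if $M-C$ has no bounded component. The complement of a clean compactum has finitely many components, and by adding the bounded ones we obtain a compactum that is both clean and full. An \emph{exhaustion} of $M$ is a sequence of compacta $C_i\subseteq\inte C_{i+1}$ whose union is $M$.

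We say that $M$ is \emph{finitely dominated} if $\mathrm{id}_M$ is homotopic to a map that factors through a finite complex. This holds when $M$ has finite homotopy type, and it provides a homotopy $H:M\times[0,1]\to M$ with $H_0=\mathrm{id}_M$ and with $H_1(M)$ contained in a compactum $C$. We then say that $M$ \emph{can be pulled into} $C$.

We use the following case of the main theorem of \cite{Si}.

\begin{theorem}[Siebenmann]\label{sieb}
Let $X$ be a connected open manifold of dimension at least $6$. Suppose that $X$ has an exhaustion by clean compacta whose complements $W_1\supseteq W_2\supseteq\cdots$ satisfy:
\begin{enumerate}
\item each $W_i$ is connected and has finite homotopy type, and
\item each inclusion $W_{i+1}\hookrightarrow W_i$ induces an isomorphism on $\pi_1$.
\end{enumerate}
Then $X$ is homeomorphic to the interior of a compact manifold with boundary.
\end{theorem}

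In the usual terminology, Condition (1) makes $X$ one-ended and inward tame with vanishing finiteness obstruction, while Condition (2) makes $\pi_1$ stable at infinity.

\subsection{Degree and the Seifert--van Kampen Theorem}

The next two lemmas are textbook facts. We recall their proofs for completeness.

\begin{lemma}\label{degree}
Let $g:A\to B$ be a proper map of $n$-manifolds without boundary, with $B$ connected. If $g$ maps $g^{-1}(U)$ homeomorphically onto $U$ for some nonempty open set $U\subseteq B$, then $g$ is onto.
\end{lemma}

\begin{proof}
Use $\Z_2$ coefficients. Given $z\in B$, let $K$ be the image of a path from a point $y\in U$ to $z$. Since $g^{-1}(K)$ is compact, there is a fundamental class $\mu\in H_n(A,A-g^{-1}(K))$ \cite[Lemma 3.27]{Ha}. The image of $g_*\mu$ in $H_n(B,B-x)\cong\Z_2$ is a locally constant function of $x\in K$. It is nonzero at $y$, and hence at $z$. As its value at $z$ comes from $H_n(A,A-g^{-1}(z))$, the set $g^{-1}(z)$ is nonempty.
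\end{proof}

\begin{lemma}[see \cite{Br}]\label{free}
Let a connected manifold $Y$ be the union of simply connected open sets $V^+$ and $V^-$. Choose one point $y_\alpha$ in each component of $V^+\cap V^-$, and let $y_0$ be one of these points. Let $\ell_\alpha$ be a loop that runs from $y_0$ to $y_\alpha$ in $V^+$ and returns in $V^-$. Then $\pi_1(Y,y_0)$ is free on the classes of the $\ell_\alpha$, $\alpha\neq0$.
\end{lemma}

\begin{proof}
Cut a loop into paths lying alternately in $V^+$ and $V^-$, and slide each cut point within $V^+\cap V^-$ to some $y_\alpha$. Since $V^\pm$ are simply connected, the result is homotopic to a word in the $\ell_\alpha$, and $\ell_0$ is trivial. Now let $F$ be free on symbols $x_\alpha$ ($\alpha\neq0$), and put $x_0=1$. Glue $V^+\times F$ to $V^-\times F$ by $(y,w)\mapsto(y,wx_\alpha)$ for $y$ in the component of $y_\alpha$. In this covering space of $Y$, the loop $\ell_\alpha$ lifts to a path from $(y_0,w)$ to $(y_0,wx_\alpha)$. So no nonempty reduced word in the $\ell_\alpha$ ($\alpha\neq0$) is null-homotopic.
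\end{proof}

\section{Proof of Theorem \ref{main}}

Necessity is clear, since a compact manifold has finite homotopy type and is homotopy equivalent to its interior. For sufficiency, suppose that $M$ has finite homotopy type. Then $M$ has finitely many components, and a compact component $M_0$ contributes the interior of $M_0\times[0,1]$ to $M\times\R$. So from now on we take $M$ to be a connected open manifold.

For a compactum $C\subseteq M$ and a number $m>0$, put
\[
W(C,m)=(M\times\R)-(C\times[-m,m]).
\]
Choose an exhaustion $\{C_i\}$ of $M$ by clean full compacta, with $C_1$ so large that $M$ can be pulled into it. The clean compacta $C_i\times[-i,i]$ exhaust $M\times\R$. Propositions \ref{finite} and \ref{stable} show that their complements $W_i=W(C_i,i)$ satisfy the two conditions of Theorem \ref{sieb}, and Theorem \ref{main} follows.

\subsection{Condition (1) of Theorem \ref{sieb}}

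\begin{proposition}\label{finite}
If $M$ has finite homotopy type and $C$ is a nonempty clean compactum, then $W(C,m)$ is connected and has finite homotopy type.
\end{proposition}

\begin{proof}
The set $W(C,m)$ is connected because $M$ is connected and $C\neq M$. Put $N=M-\inte C$. The closure of $W(C,m)$ is a manifold with interior $W(C,m)$, and it deformation retracts along the $\R$ factor onto
\[
(C\times\{-m,m\})\cup(N\times[-m,m]).
\]
Since $\partial C$ is collared in $N$, there is a strong deformation retraction of $N\times[-m,m]$ onto $(\partial C\times[-m,m])\cup(N\times\{m\})$. Hence
\[
W(C,m)\simeq(C\times\{-m\})\cup(\partial C\times[-m,m])\cup(M\times\{m\}),
\]
which is the double mapping cylinder of $C\hookleftarrow\partial C\hookrightarrow M$. Replacing the three spaces by homotopy equivalent finite complexes, and the two maps by corresponding cellular maps, preserves the homotopy type and yields a finite complex.
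\end{proof}

\subsection{Main Step: Condition (2) of Theorem \ref{sieb}}

\begin{proposition}\label{stable}
Let $C\subseteq D$ be full compacta in $M$, and suppose that $M$ can be pulled into $C$. Then, for $0<m\leq m'$, the inclusion $W(D,m')\hookrightarrow W(C,m)$ induces an isomorphism on $\pi_1$.
\end{proposition}

Let $\wt M\to M$ be the universal cover and $G$ its group of deck transformations. For $S\subseteq M$, write $\wt S$ for the entire preimage of $S$ in $\wt M$. Put $P=M-C$ and $Q=M-D$.

\begin{lemma}\label{components}
Under the hypotheses of Proposition \ref{stable}, each component of $\wt P$ contains exactly one component of $\wt Q$.
\end{lemma}

\begin{proof}
Let $H$ pull $M$ into $C$. Choose a map $\varphi:M\to[0,1]$ that equals $1$ on $D$ and has compact support $S$. Lift the homotopy $(x,t)\mapsto H(x,t\varphi(x))$ to a homotopy of $\wt M$ that begins at the identity, and let $f:\wt M\to\wt M$ be its final map. The compactum $E=H(S\times[0,1])$ contains $S$, and hence $D$, so $O=\wt M-\wt E$ is an open subset of $\wt Q$. The map $f$ has three properties.
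\begin{enumerate}
\item[i)] \emph{$f^{-1}(\wt P)\subseteq\wt Q$.} Indeed $f(\wt D)\subseteq\wt C$, since $\varphi=1$ on $D$.
\item[ii)] \emph{$f^{-1}(y)=\{y\}$ for every $y\in O$.} Indeed $f$ is the identity off $\wt S$, and $f(\wt S)\subseteq\wt E$.
\item[iii)] \emph{$f$ is proper.} By uniqueness of lifts, $f$ commutes with $G$. Choose a compactum $K\subseteq\wt M$ whose translates cover $\wt S$. Any compactum $L\subseteq\wt M$ meets $f(gK)=gf(K)$ for only finitely many $g\in G$, so the closed set $f^{-1}(L)$ lies in the union of $L$ and finitely many translates of $K$.
\end{enumerate}

Each component of $\wt P$ or $\wt Q$ projects onto a component of $P$ or $Q$. The latter are unbounded, so every component of $\wt P$ or $\wt Q$ meets $O$.

Let $B$ be a component of $\wt P$. It meets $O\subseteq\wt Q$, so it contains a component $A$ of $\wt Q$. By i), the set $A'=A\cap f^{-1}(B)$ is both open and closed in the open set $f^{-1}(B)$. By iii), therefore,
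\[
f|_{A'}:A'\longrightarrow B
\]
is a proper map of $n$-manifolds. By ii), it is a homeomorphism over the nonempty open set $A\cap O$, so Lemma \ref{degree} shows that it is onto. But a point of $B\cap O$ is its own only preimage, and thus $B\cap O\subseteq A$. Every component of $\wt Q$ lying in $B$ meets $B\cap O$, and so is equal to $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
The preimage $Y_C$ of $W(C,m)$ in $\wt M\times\R$ is the union of the open sets
\[
V_C^+=(\wt P\times\R)\cup(\wt M\times(m,\infty)),\qquad
V_C^-=(\wt P\times\R)\cup(\wt M\times(-\infty,-m)),
\]
which meet in $\wt P\times\R$. Any compact subset of $V_C^+$ can be translated upward, within $V_C^+$, into $\wt M\times(m,\infty)$. So $V_C^+$ is simply connected, as is $V_C^-$ by symmetry. In the same way, the preimage $Y_D$ of $W(D,m')$ is the union of simply connected open sets $V_D^\pm\subseteq V_C^\pm$ which meet in $\wt Q\times\R$.

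Choose points $y_\alpha$ and loops $\ell_\alpha$ as in Lemma \ref{free} for $Y_D=V_D^+\cup V_D^-$. By Lemma \ref{components}, the same points and loops serve for $Y_C=V_C^+\cup V_C^-$. Thus $\pi_1(Y_D,y_0)\to\pi_1(Y_C,y_0)$ takes a free basis bijectively to a free basis, and is an isomorphism.

Both $Y_D\to W(D,m')$ and $Y_C\to W(C,m)$ are connected regular coverings with group $G$. With basepoints at $y_0$ and its image, inclusion gives a commutative diagram with exact rows
\[
\begin{CD}
1 @>>> \pi_1(Y_D) @>>> \pi_1(W(D,m')) @>>> G @>>> 1\\
@. @V{\cong}VV @VVV @| @.\\
1 @>>> \pi_1(Y_C) @>>> \pi_1(W(C,m)) @>>> G @>>> 1.
\end{CD}
\]
By the Five Lemma, the middle map is an isomorphism.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Closing comments}

Proposition \ref{stable} uses neither the assumption $n\geq5$ nor any finiteness beyond finite domination. It therefore recovers the stability result \cite[Prop.~3.2]{Gu1} in its full generality. The rows of the last diagram are split by the slice $M\times\{m'+1\}$, so the fundamental group at infinity of $M\times\R$ is a semidirect product $F\rtimes\pi_1(M)$, where $F$ is free with one generator for each component of $\wt P$ but one.

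The two geometric facts on which the original proof depends can be read off from Lemma \ref{components}, because the bijection $\pi_0(\wt Q)\to\pi_0(\wt P)$ is $G$-equivariant. Passing to orbits gives a bijection $\pi_0(Q)\to\pi_0(P)$, so a finitely dominated open manifold has finitely many ends. Passing to stabilizers shows that corresponding components of $Q$ and $P$ have fundamental groups with the same image in $\pi_1(M)$, which is \cite[Cor.~3.4]{Gu1}.

Some hypothesis on $M$ is needed in Lemma \ref{components}. In Guilbault's example, the complement of a dyadic solenoid in $S^{n-1}\times S^1$, the fundamental groups of successive neighborhoods of infinity have images $\Z\supset2\Z\supset4\Z\supset\cdots$ in $\pi_1(M)=\Z$. In the universal cover, every component then splits in two at every stage.

\end{document}
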